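# Existence and expulsion of Abelian Higgs hair on extremal black holes in Einstein-Maxwell-axion-dilaton gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every extremal Kerr-Sen black hole of nonzero area, Kerr included, carries a test Abelian Higgs vortex, for all winding numbers and boson masses. The equations on the horizon have a sharp critical value of the product of the horizon area and the squared Higgs mass. Below this value every finite-energy vortex has its Higgs field expelled. If the black hole is charged, every such vortex pierces the horizon above a second, explicitly bounded value. The Higgs mass needed for piercing diverges as $(Q_{max}^2-Q^2)^{-1/2}$, so a large charge causes expulsion, contrary to an earlier numerical conclusion. For nonzero charge and large Bogomol'nyi parameter the critical value is exactly a linear eigenvalue, and the Higgs profile on the horizon vanishes there continuously, despite the rotation.

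## I. Introduction

The uniqueness theorems leave a stationary black hole very few parameters, but their hypotheses exclude matter with nontrivial topology. The standard example of such matter is a cosmic string. The Schwarzschild metric with a conical deficit was given in Ref. [1], and Ref. [2] supplied analytical and numerical evidence that a Nielsen-Olesen vortex can thread the horizon as long-range hair.

An extremal black hole may instead expel the vortex [3]. Bonjour, Emparan and Gregory [4] observed that the equations on the extremal Reissner-Nordström horizon decouple from the exterior. They defined the critical mass as the one below which these equations have no piercing solution, and they bounded it. Dilaton black holes were treated in Refs. [5,6].

The correct ansatz for a rotating black hole is due to Gregory, Kubizňák and Wills [7]. For unit winding number and equal boson masses they placed the critical radius of extremal Kerr between $1.41$ and $2.92$ Higgs lengths, with numerical value $1.912$. Ref. [8] extended this to Kerr-Newman-AdS and concluded that the transition is of first order whenever the black hole rotates (see [9] for a review). Nakonieczny and Rogatko [10] studied the Kerr-Sen black hole [11]. Their simulations indicated that charge favours piercing, and they suggested that only piercing solutions exist near the maximal charge.

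These works take the existence of the exterior solution from numerics and approximations. The analytical bounds assume a shape for the horizon profile. They also assume a Taylor expansion at the horizon, although fields in an extremal throat generally scale with noninteger powers [12]. We remove these assumptions for extremal Kerr-Sen, in the test-field setting, and find that the dependence on large charge is the reverse of that proposed in [10].

In Sec. II we construct the vortex on the whole exterior (Result 1). In Sec. III we obtain the sharp threshold of the horizon equations (Result 2) and the order of the transition (Result 3). We then show that these equations govern finite-energy vortices (Result 4). Sec. IV contains the conclusions and the questions left open.

## II. Abelian Higgs vortex on the extremal Kerr-Sen black hole

### A. Equations of motion

We set $G=1$ and use the model of [10], in which the vortex couples to the background only through the metric. With $\Phi=\eta Xe^{i\chi}$, $eB=P-d\chi$ and $F=dP$, the equations are

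$$\nabla^2X=P_\alpha P^\alpha X+\tfrac12m_X^2X(X^2-1),\qquad \nabla_\alpha F^{\alpha\gamma}=m_V^2X^2P^\gamma .\tag{1}$$

The Bogomol'nyi parameter is $\beta=m_X^2/m_V^2$.

Let $Q_{max}=\sqrt2M$ and $q=Q/Q_{max}\in[0,1)$. Extremality means $a=M(1-q^2)$, and we put $\epsilon=a/2M\in(0,\frac12]$. In the coordinates $r-Q^2/M=a(1+x)$, $u=\cos\theta$, $t=2M\tau$, the horizon is at $x=0$ and the Kerr-Sen metric reads

$$\frac{ds^2}{2Ma}=-\frac{x^2}{b}d\tau^2+S\Big(\frac{dx^2}{x^2}+\frac{du^2}{y}\Big)+h\,(d\varphi-w\,d\tau)^2,\tag{2}$$

where

$$y=1-u^2,\qquad S=1+x+\epsilon x^2-\epsilon y,\qquad \Gamma=(1+x+\epsilon x^2)^2-\epsilon^2x^2y,$$

$$b=\Gamma/S,\qquad h=by,\qquad w=(1+x)/\Gamma .$$

The horizon area is $8\pi Ma$. The boson masses enter only through

$$\mu=2Ma\,m_X^2=2(1-q^2)(Mm_X)^2,\qquad \nu=\mu/\beta .\tag{3}$$

For winding number $n\ge1$ we take $\chi=n\varphi$ and

$$P=\psi\,(d\varphi-w\,d\tau)+V\,d\tau,\qquad \psi|_{u=\pm1}=n,\qquad V|_{x=0}=0,$$

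with $X,\psi,V$ functions of $(x,u)$. Write $Df=(xf_x,\sqrt y\,f_u)$. Then (1) reduces to the Euler-Lagrange equations of $\int(e_m-e_e)\,dx\,du$, where

$$e_m=|DX|^2+\frac{SX^2\psi^2}{h}+\frac\mu4S(X^2-1)^2+\frac{|D\psi|^2}{\nu h},\qquad e_e=\frac{\Gamma X^2V^2}{x^2}+\frac{b\,|DV-\psi Dw|^2}{\nu x^2}.\tag{4}$$

The energy inside radius $R$ is $\mathcal E(R)=\int_{x<R}(e_m+e_e)$.

By a *vortex* we mean a solution of this form for which $\Phi$ and $B$ are smooth for $x>0$ (axis included), $X\ge0$, $X\not\equiv0$ and $\mathcal E(1)<\infty$. The condition on $V$ is understood as a trace, and no other regularity is assumed at the horizon. The strong maximum principle gives $X>0$ off the axis. Below, $C$ and $\delta$ denote positive constants that may change from line to line.

### B. Control of the electric term

The action is indefinite, so we first show that the magnetic term dominates the electric one. Put $\varpi=b|Dw|^2/x^2$ and $\|\xi\|^2=\int|D\xi|^2/h$. For compactly supported $\xi$, integration by parts gives

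$$\|\xi\|^2-\int\varpi\xi^2=\int\Big(h\,|D(\xi/h)|^2+\mathcal D\,\frac{\xi^2}{h}\Big),\tag{5}$$

where direct differentiation yields

$$\mathcal D=-\Big(\frac{x^2h_x}{h}\Big)_x-\Big(\frac{yh_u}{h}\Big)_u-h\varpi=q^2\,\frac{[(1+x)^2+u^2]\,(\Gamma+2\epsilon^2x^2y)}{S^2\,\Gamma}\ \ge0 .$$

Geometrically $\mathcal D=2SR_{\varphi\varphi}/h$. For Kerr the function $h$ is Wald's solution [13]. Related positivity results for axisymmetric Maxwell fields appear in [14,15].

The functions $b$ and $S$ are comparable to $(1+x)^2$, and $\varpi=O((1+x)^{-6})$. Moreover,

$$\int(1+x)^2f^2dx\le4\int x^2(1+x)^2f_x^2dx,$$

as one sees by integrating by parts and using $\int_0^x(1+x')^2dx'\le x(1+x)^2$. Taking $f=\xi/h$, we bound the right side of (5) from below by $\delta\int\xi^2/h$, and hence by $\delta\int\varpi\xi^2$. Therefore

$$\int\varpi\xi^2\le\lambda\|\xi\|^2\quad\text{with a constant }\lambda<1 .\tag{6}$$

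By density, (6) holds on $0<x<L$ for all $\xi$ of finite norm that vanish at $u=\pm1$ and $x=L$, with $\lambda$ independent of $L$. No condition is needed at $x=0$, because the factor $x^2$ makes the cost of a cutoff there tend to zero.

### C. Construction of the vortex

Consider the reference pair

$$X_\flat=\min\{1,(1+x)\sqrt y\},\qquad \psi_\flat=n\,[1-(1+x)^2y]_+ .$$

For this pair $\int e_m\,du$ is bounded uniformly in $x$.

Fix an integer $L\ge2$. We admit pairs $(X,\psi)$ that equal the reference pair at $x=L$, have $\psi=n$ on the axis, and have finite $E_L=\int_{x<L}e_m$. Define

$$N_L(X,\psi)=\min_V\int_{x<L}e_e,\qquad J_L=E_L-N_L,\qquad m_L=\inf E_L\le CL .$$

Here $V$ ranges over the completion of the smooth functions supported in $0<x<L$. Replacing $X$ by $|X|$ changes none of these functionals, so we take $X\ge0$.

Let $\bar X=\min(X,1)$, let $\bar\psi$ be $\psi$ truncated to $[0,n]$, and put $\xi=\psi-\bar\psi$. Truncation lowers $e_m$ pointwise, and $E_L(X,\psi)\ge E_L(\bar X,\bar\psi)+\|\xi\|^2/\nu$. The trial function $V=0$ and (6) give

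$$\nu N_L\le\int\varpi\psi^2\le(\sqrt\lambda\,\|\xi\|+C)^2 .$$

Consequently, with constants independent of $L$,

$$J_L(X,\psi)\ge E_L(\bar X,\bar\psi)+\delta\|\xi\|^2-C .\tag{7}$$

Along a minimizing sequence $\|\xi\|$, $N_L$ and $E_L$ are therefore bounded.

For each fixed smooth $V$, the functional $\int(e_m-e_e)$ is weakly lower semicontinuous. Indeed, its part $\int(|D\psi|^2/h-\varpi\psi^2)$ is convex by (6), the other terms containing $V$ are weakly continuous, and the remaining terms are convex or covered by Fatou's lemma. As the supremum of these functionals, $J_L$ is also lower semicontinuous, so it has a minimizer.

The functional $N_L$ is the minimum of a coercive quadratic functional. It is therefore differentiable under smooth interior variations of $X$ and $\psi$, with its derivative evaluated at the minimizing $V$. Thus $(X,\psi,V)$ solves the field equations. Since $\min J_L\le m_L$, (7) gives

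$$\|\xi\|\le C,\qquad N_L\le C,\qquad m_L\le E_L(\bar X,\bar\psi)\le E_L(X,\psi)\le m_L+C .\tag{8}$$

Next we bound the energy locally, using the hole-filling method [16]. On a slice with $x\ge1$, any admissible pair with values in $[0,1]\times[0,n]$ satisfies

$$\int x^2(1-X)^2du+\int_{y>x^{-2}}\frac{\psi^2}{y}du+\int_{y<x^{-2}}\frac{X^2+(n-\psi)^2}{y}du\le C\int e_m\,du .\tag{9}$$

This follows from the three inequalities

$$\psi^2\le2X^2\psi^2+2n^2(1-X)^2,\qquad (n-\psi)^2\le y\int\psi_u^2du,\qquad n^2X^2\le2X^2\psi^2+2(n-\psi)^2 .$$

Let $I(R)$ be the integral of $e_m(\bar X,\bar\psi)$ over $x<R$, for an integer $1\le R<L$. Replace $(\bar X,\bar\psi)$ by the reference pair for $x<R$, and interpolate linearly across $R<x<R+1$. By (9), applied to both pairs, this shell costs at most $C[1+I(R+1)-I(R)]$. Comparison with (8) gives

$$I(R)\le\gamma\,I(R+1)+C(R+1)\quad\text{with a constant }\gamma<1 .$$

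Iterating up to $I(L)\le CL$ yields $I(R)\le C(1+R)$. Together with (8), this gives $\mathcal E(R)\le C(1+R)$ uniformly in $L$.

The local $H^1$ norms of $X,\psi,V$ are now bounded, and those of $V$ up to $x=0$. A subsequence converges as $L\to\infty$ to a weak solution with the same energy bound and boundary conditions. The limit has $X\not\equiv0$, since otherwise $\mathcal E(R)$ would grow as $R^3$.

Off the axis the reduced equations are elliptic, so the solution is smooth. Near an axis point with $x>0$, the vector $\partial_\tau$ is timelike and $B$ is divergence free. There (1) is a semilinear elliptic system for $\Phi$ and $B$ in three dimensions. The energy bound and Hardy's inequality $\int(\psi-n)^2y^{-2}du\le\int\psi_u^2du$ put $B$, and then $\Phi$, in $H^1$. The nonlinear terms lie in $L^{3/2}$ and the axis has zero capacity, so the system holds weakly across the axis. The usual bootstrap gives smoothness. We have proved the following.

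> **Result 1.** For all $0\le q<1$, $n\ge1$ and $\mu,\beta>0$ there is a vortex with $\mathcal E(R)\le C(1+R)$.

Linear growth of the energy is the behaviour of a string of finite tension.

## III. Expulsion of the vortex from the event horizon

### A. Critical mass

On the horizon $S=1/b=g$, where $g=1-\epsilon y$. We shall show in Sec. III.C that a piercing vortex leads to a solution of

$$-(yX')'+\frac{g^2\psi^2}{y}X=\frac\mu2\,gX(1-X^2),\qquad L_{\nu X^2}\psi=0,\qquad \psi(\pm1)=n,\tag{10}$$

where a prime denotes $d/du$ and

$$L_W\psi=-(g\psi')'-\frac\psi g+\frac{g^2W}{y}\psi .$$

For $q=0$ these are the horizon equations of [7].

Let $\mathcal H$ be the space with squared norm $\int(yf'^2+f^2/y)\,du$. In the variable $\operatorname{artanh}u$ it is $H^1(\mathbb R)$, so its elements are continuous and vanish at the poles. A *piercing profile* is a solution of (10) with $\psi\in H^1$, $X\in\mathcal H$, $X\ge0$ and $X\not\equiv0$. The maximum principle gives $X\le1$.

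Introduce $\sigma=\int_0^udu/g$ and $\vartheta=\sigma(1)$. The angle $\vartheta$ increases with $\epsilon$, from $1$ at maximal charge to $\pi/2$ for Kerr. For $\xi\in H^1_0$,

$$\int\xi L_0\xi\,du=\int_{-\vartheta}^{\vartheta}(\xi_\sigma^2-\xi^2)\,d\sigma .$$

Hence $L_W$ is positive definite for bounded $W\ge0$, except when $q=0$ and $W\equiv0$. In that case its kernel is spanned by $y/g$.

Apart from this exception, $L_W$ obeys the maximum principle, and $L_W\psi=0$ has a unique solution $\Psi[W]>0$ equal to $n$ at the poles. Since $\xi^2\le y\int\xi'^2$, the solution is continuous in $H^1$ under bounded pointwise convergence of $W$. The maximum principle and the boundary barrier $y+y^{3/2}$ also give

$$W_1\ge W_2,\ \ W_1\not\equiv W_2\quad\Longrightarrow\quad\Psi[W_1]\le\Psi[W_2]-\delta y .\tag{11}$$

For a lower bound, put $\ell(u)=\int_u^1\operatorname{artanh}u'\,du'\le\ln2$ and $\underline\psi=ne^{-\nu\ell}/g$. Since $-(g\ell')'\ge g^2/y$ and $g''=2\epsilon\le1/g$,

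$$\frac{(g\underline\psi')'}{\underline\psi}\ge\big(g(\ln\underline\psi)'\big)'\ge-\frac1g+\frac{\nu g^2}{y}.$$

Thus $L_W\underline\psi\le0$ whenever $W\le\nu$, and

$$g\,\Psi[\nu X^2]\ge m:=n\,2^{-\mu/\beta}\qquad(0\le X\le1).\tag{12}$$

In terms of $Y=\sqrt\nu X$, the parameters $\mu$ and $\beta$ separate. We call a nonzero $Y\ge0$ in $\mathcal H\cap C^2(-1,1)$ a *subsolution* if

$$-(yY')'+\frac{g^2\Psi[Y^2]^2}{y}Y+\frac\beta2gY^3\le\frac\mu2gY .\tag{13}$$

Evaluating (13) at the maximum of $Y$ shows that $Y^2\le\nu$.

A subsolution produces a piercing profile by monotone iteration [17]. Start from $X_0=Y/\sqrt\nu$ and solve in $\mathcal H$

$$-(yX_{k+1}')'+\Big(\frac{g^2\Psi[\nu X_k^2]^2}{y}+\mu g\Big)X_{k+1}=\frac\mu2g\,(3X_k-X_k^3).$$

For $0\le X_k\le1$ the source increases with $X_k$ and the potential decreases with it. Induction gives $X_k\le X_{k+1}\le1$. By (12) the sequence is bounded in $\mathcal H$, and its limit is a piercing profile.

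Inequality (13) persists if $\mu$ is raised or $\beta$ is lowered. Let $\mu_*(\beta)$ be the infimum of the $\mu$ for which a subsolution exists. Then $\mu_*$ is a sharp threshold, and it is nondecreasing in $\beta$.

The threshold is finite. For $Y=y^{n/2}$ one has $-(yY')'=[n(n+1)-n^2/y]Y$, while $\Psi[Y^2]$ is $C^1$ up to the poles. So (13) holds for large $\mu$.

For $n=1$ take $Y^2=y/(1-\epsilon)^3$. Then $L_{Y^2}1\ge0$, so $\Psi[Y^2]\le1$. The first two terms of (13) add up to at most $[2-\epsilon(1+g)]Y$, which gives

$$\mu_*\le\frac{\beta}{(1-\epsilon)^3}+2(1-\epsilon)+\frac2{1-\epsilon}\qquad(n=1).\tag{14}$$

For a lower bound we multiply the first equation in (10) by $X$ and integrate:

$$\int\Big(yX'^2+\frac{g^2\psi^2X^2}{y}\Big)du=\frac\mu2\int gX^2(1-X^2)\,du .\tag{15}$$

By (12) and the lowest eigenvalue of the associated Legendre operator, the left side is at least $m(m+1)\int X^2$. Every piercing profile therefore satisfies

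$$\mu>2m(m+1),\qquad m=n\,2^{-\mu/\beta},\tag{16}$$

whatever the charge. For $n=\beta=1$ this gives $\mu_*>1.22$.

For Kerr there is a further identity. Testing the second equation in (10) with the zero mode $y/g$ gives $\nu\int gX^2\psi\,du=4n$. The Cauchy-Schwarz inequality, (15) and $\int g=\int y=4/3$ then yield

$$4n\le\nu\Big(\frac\mu6\int yX^2du\Big)^{1/2}\le\nu\sqrt{\frac{2\mu}{9}} .\tag{17}$$

> **Result 2.** For all $0\le q<1$, $n\ge1$ and $\beta>0$ there is a number $\mu_*\in(0,\infty)$, nondecreasing in $\beta$, such that piercing profiles exist for $\mu>\mu_*$ and do not exist for $\mu<\mu_*$. It is bounded below uniformly in the charge by (16). For $n=\beta=1$ one has $1.22<\mu_*\le13$. For Kerr, $\mu_*^3\ge72\,n^2\beta^2$.

For Kerr with $n=\beta=1$, the critical radius of (10) thus lies between $1.44$ and $2.55$ Higgs lengths, consistent with the numerical value in [7]. It grows at least as $\beta^{1/3}$.

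### B. Order of the transition

Let $q>0$, and put $c=\cos\vartheta$, $T=\tan\vartheta$ and $\zeta=\cos\sigma/c-1$. Then $\psi_0:=\Psi[0]=n(1+\zeta)$.

On $(0,1)$ the function $\sin\sigma$ is concave in $u$, so $-\zeta'/2u=\sin\sigma/(2cgu)$ decreases. The ratio $\zeta/y$ is a weighted average of this function over $[u,1]$. Hence it decreases too, and

$$\tfrac12Ty\le\zeta\le(1/c-1)\,y .\tag{18}$$

Define the linear threshold

$$\mu_c=2\min_{f\in\mathcal H}\frac{\int(yf'^2+g^2\psi_0^2f^2/y)\,du}{\int gf^2du},\tag{19}$$

which does not depend on $\beta$, and let $f>0$ be the minimizer. For Kerr we set $\mu_c=\infty$.

For any constant $k>0$, the function $Y=kf$ is a subsolution at $\mu=\mu_c+\beta k^2\max f^2$. Letting $k\to0$ gives $\mu_*\le\mu_c$. By (11), $Y=f$ is a subsolution at $\mu=\mu_c-\delta+\beta\max f^2$, with $\delta$ independent of $\beta$. So $\mu_*<\mu_c$ for small $\beta$.

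We now show that equality holds for large $\beta$. Let $(X,\psi)$ be a piercing profile and put $\xi=\psi_0-\psi\ge0$. Then $L_0\xi=\nu g^2X^2\psi/y$, and so

$$\int\xi L_0\xi\,du\le\nu\mathcal I,\qquad \mathcal I:=\int\frac{g^2X^2\psi_0\,\xi}{y}\,du .$$

Put $\mathcal G=\cos^2\sigma-c^2$. A calculation gives

$$(-\partial_\sigma^2-1)\sqrt{\mathcal G}=\frac{c^2(1-c^2)}{\mathcal G^2}\sqrt{\mathcal G}.$$

As in the general construction of [18], this positive solution implies the Hardy inequality

$$\int\xi L_0\xi\,du\ge c^2(1-c^2)\int\frac{\xi^2}{\mathcal G^2}\,d\sigma .$$

By (18), $\mathcal G\le(1-c^2)y$. Also $g\le1$ and $\psi_0\le n/c$. The Cauchy-Schwarz inequality now gives

$$\mathcal I^2\le\int gX^4du\int\frac{g^4\psi_0^2\xi^2}{y^2}d\sigma\le\frac{n^2T^2}{c^2}\,\nu\mathcal I\int gX^4du .$$

Insert $\psi^2\ge\psi_0^2-2\psi_0\xi$ in (15) and use (19). The outcome is

$$(\mu-\mu_c)\int gX^2du\ \ge\ \mu\Big(1-\frac{\beta_0}{\beta}\Big)\int gX^4du,\qquad \beta_0=\frac{4n^2T^2}{c^2}.\tag{20}$$

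Thus $\mu_*=\mu_c$ for $\beta\ge\beta_0$.

Let $\beta_c$ be the infimum of the $\beta$ with $\mu_*(\beta)=\mu_c$. This infimum is attained, because a subsolution for $(\beta,\mu)$ is also one for $(\beta+\delta,\mu+\delta\max Y^2)$.

Consider piercing profiles $X_j$ with $\mu_j\downarrow\mu_*$. By (12) and (15) they are bounded in $\mathcal H$, and a subsequence converges pointwise to some $X$. If $X\not\equiv0$, it is a piercing profile at $\mu_*$. For Kerr, (17) excludes $X\equiv0$. For $q>0$, $X\equiv0$ implies $\psi_j/\psi_0\to1$ uniformly, and then (15) gives $\mu_*\ge\mu_c$. So whenever $\mu_*<\mu_c$, a piercing profile exists at the threshold itself.

Suppose instead that $\beta>\beta_c$ and that a profile $Y$ exists at $\mu_c$. Choose $\beta'\in(\beta_c,\beta)$. By (11), $\sqrt{\beta/\beta'}\,Y$ is a subsolution for $(\beta',\mu_c-\delta)$, which contradicts $\mu_*(\beta')=\mu_c$. Hence every limit $X$ above vanishes, and (15) shows that $X_j\to0$ in $\mathcal H$.

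For $n=1$ we can also bound $\beta_c$ from below. By (18), $g^2\psi_0^2\ge2g\psi_0-1\ge1+y(gT-2\epsilon)$. Since $\int(yf'^2+f^2/y)\ge2\int f^2$, it follows that $\mu_c\ge4(1-\epsilon)+2T$. Comparing this with (14) gives the last claim below.

> **Result 3.** For $0<q<1$ there is a number $\beta_c$, with $0<\beta_c\le4n^2\tan^2\vartheta/\cos^2\vartheta$, that has the following properties.
>
> - For $\beta\ge\beta_c$, the threshold $\mu_*$ equals the eigenvalue (19).
> - For $\beta>\beta_c$, all piercing profiles tend uniformly to $X=0$ as $\mu\downarrow\mu_*$, so the transition is continuous.
> - For $\beta<\beta_c$, one has $\mu_*<\mu_c$ and a piercing profile exists at $\mu_*$, so the transition is a jump.
>
> For Kerr the transition is a jump for every $\beta$. For $n=1$ one has $\beta_c\ge2(1-\epsilon)^3[T+1-\epsilon-(1-\epsilon)^{-1}]$, which diverges as $q\to0$.

### C. Behaviour of the vortex near the event horizon

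We now relate an arbitrary vortex to (10) by a monotonicity formula of Pohozaev type. Constants in this subsection may depend on the vortex. Put

$$s=\ln x,\qquad v=V/x,\qquad \Pi=b\,(v_s+v-\psi w_x),\qquad Z=h\,(v_u-\psi w_u/x),$$

and define

$$K=\int\Big(X_s^2+\frac{\psi_s^2+Z^2}{\nu h}+\Gamma X^2v^2\Big)du,\qquad \mathcal P_X=\int\Big(yX_u^2+\frac{SX^2\psi^2}{h}+\frac\mu4S(X^2-1)^2\Big)du,$$

$$\mathcal P=\mathcal P_X+\int\frac{\psi_u^2+\Pi^2}{\nu b}du,\qquad U=\mathcal P+\frac2\nu\int\Pi\psi w_x\,du .$$

Finite energy means $\int_{-\infty}^0e^s(K+\mathcal P)\,ds<\infty$.

The fields $f=(X,\psi,v)$ make $\int e^s\mathcal L\,ds\,du$ stationary, where $\mathcal L=e_m-e_e$. Hence $H_0=\int(f_s\cdot\partial\mathcal L/\partial f_s-\mathcal L)\,du$ satisfies

$$\frac{dH_0}{ds}=-\int\Big(f_s\cdot\frac{\partial\mathcal L}{\partial f_s}+\partial_s\mathcal L\Big)du,$$

where $\partial_s\mathcal L$ is the explicit derivative. The boundary terms vanish by smoothness on the axis.

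Here $\partial\mathcal L/\partial v_s=-2\Pi/\nu$, and the equation for $v$ is the Gauss law

$$\Pi_s+Z_u=\nu\Gamma X^2v .\tag{21}$$

Put $H=H_0-\frac2\nu\int\Pi v\,du$. Using (21) to eliminate $\Pi_s$, we find

$$H=K-U,\qquad \frac{dH}{ds}=-2K+\rho,\qquad \rho=-\int\Big(\partial_s\mathcal L+\frac{2Z\psi w_u}{\nu x}\Big)du .\tag{22}$$

The quantity $w_u/x$ is $O(x)$, and so are the $s$-derivatives of $\ln b$, $\ln S$, $\ln\Gamma$, $w_x$ and $w_u/x$. Also $\int\psi^2du\le C(1+\mathcal P)$. Therefore $|\rho|\le Ce^s(1+K+\mathcal P)$, and $\rho$ is integrable on $s<0$.

Write $\langle f\rangle(s)=\int_{-\infty}^se^{s'-s}f(s')\,ds'$. Both $e^sH$ and its derivative $-e^s(K+U-\rho)$ are integrable, so $e^sH\to0$ and $H=-\langle K+U-\rho\rangle$. On the other hand, (22) gives $H(s)=H(0)+\int_s^0(2K-\rho)$. Comparing the two expressions, we obtain

$$2\int_s^0K\,ds'+\langle K+U\rangle(s)\le C\qquad(s\le0).\tag{23}$$

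**Charged black holes.** Let $q>0$. At $x=0$ one has $w_x=-1$ and

$$\int\frac{(\psi-n)^2}{g}\,du\le\Big(\frac{2\vartheta}{\pi}\Big)^2\int g\psi_u^2\,du,\qquad \frac{2\vartheta}\pi<1 .$$

So $U\ge\delta\mathcal P-C$ for all sufficiently negative $s$. By (23), $K$ is integrable and $\langle K+\mathcal P\rangle$ is bounded. The condition $V|_{x=0}=0$ gives $v=\langle\Pi/b+\psi w_x\rangle$, so $v$ is bounded in $L^2(du)$.

For any $s_j\to-\infty$, the translates $(X,\psi,v)(s+s_j,u)$ are thus bounded in $H^1_{loc}(\mathbb R\times S^2)$. A subsequence converges to a solution of the equations with coefficients frozen at $x=0$. Since $K$ is integrable, the limit satisfies

$$X_s=\psi_s=v_u=Xv=0 .$$

Equation (21) then gives $\Pi_s=0$, so $v_s+v$ is constant. As $v$ is bounded, it is constant as well. The limiting equation for $\psi$ is $L_{\nu X^2}\psi=v/g$.

There are two possibilities. Either $X\not\equiv0$, so that $v=0$ and $(X,\psi)$ is a piercing profile, or

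$$X\equiv0,\qquad \psi=\psi_v:=n+(n+v)\zeta .\tag{24}$$

If $\mu<\mu_*$, only (24) is possible, so the translates of $X$ tend to zero in $L^2_{loc}$. On $\mathbb R\times S^2$ we have

$$X_{ss}+X_s+\Delta_{S^2}X\ge-(\Gamma v^2+\mu S/2)X .$$

The potential is bounded in $L^3_{loc}$ by the Sobolev inequality. A nonnegative subsolution in three dimensions with potential in $L^p$, $p>3/2$, is locally bounded by a constant times its $L^2$ norm ([19], Theorem 4.1). Hence $X\to0$ uniformly at the horizon.

Conversely, suppose that $\max_uX(s_j,u)\to0$. Interior elliptic estimates give locally uniform convergence off the axis, so the limit has the form (24). Since $X>0$ solves its equation, every test function $\phi$ supported off the axis obeys

$$\int e^s\Big[|D\phi|^2+\Big(\frac{S\psi^2}{h}-\Gamma v^2+\frac\mu2S(X^2-1)\Big)\phi^2\Big]=\int e^sX^2|D(\phi/X)|^2\ge0 .$$

Pass to the limit, and take $\phi=e^{-s/2}f(u)$ times a slowly varying cutoff in $s$. This gives the Breitenlohner-Freedman bound [20] in the form

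$$\mu\le\mu^*:=2\sup_{v\in\mathbb R}\ \inf_{f\in\mathcal H}\frac{\int[yf'^2+(g^2\psi_v^2/y-v^2+\frac14)f^2]\,du}{\int gf^2du}.\tag{25}$$

To bound $\mu^*$, put $z=1-u$ and $z_0=c^2/4$, and take $f=z(z_0-z)$ on $0<z<z_0$. On this interval $1.9z\le y\le2z$ and $g>0.92$. By (18), also $\zeta\le1/8$ and $2\zeta^2\le y$. Hence $g^2\psi_v^2/y-v^2\le4n^2/(3z)$ for every $v$. The integrals

$$\int zf'^2=\frac{z_0^4}{6},\qquad\int\frac{f^2}{z}=\frac{z_0^4}{12},\qquad\int f^2=\frac{z_0^5}{30}$$

then give $\mu^*\le120\,n^2/c^2$.

**The Kerr black hole.** For $q=0$ the functional $U$ is not coercive. Put $\alpha(s)=1+\|\psi(s,\cdot)\|_{L^2}$ and $\mathcal Q=\int(g\psi_u^2-\psi^2/g)\,du$. Since $L_0\ge0$ on $H_0^1$, we have $\mathcal Q\ge-C\alpha$. Completing the square in $\Pi$, and separately estimating the cross term, gives

$$U\ge\mathcal P_X+\mathcal Q/\nu-Ce^s(1+\mathcal P),\qquad U\ge\delta\mathcal P-C\alpha^2 .$$

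Integration by parts in $s$ gives $\langle\alpha^2\rangle\le C(\alpha^2+\langle K\rangle)$, and finite energy bounds $\langle e^s\mathcal P\rangle$. So (23) yields

$$\int_s^0K\,ds'+\langle K+\mathcal P_X\rangle\le C\alpha,\qquad\langle\mathcal Q\rangle\le C,\qquad\langle\mathcal P\rangle\le C\alpha^2 .$$

Let $\mu<\mu_*$ and $s_j\to-\infty$. After passing to a subsequence, there are two cases.

If $\alpha(s_j)$ is bounded, then $K$ is integrable and the compactness argument above applies on the half-line $s<0$. The limit has $|v|\le Ce^{-s/2}$, which again forces $v$ to be constant. Hence the limit has $X\equiv0$.

If $\alpha(s_j)\to\infty$, the translates of $\psi/\alpha(s_j)$ converge weakly in $H^1$ on the strip $-1<s<0$. The limit is independent of $s$, has unit norm, vanishes at the poles and has $\mathcal Q\le0$. It is therefore a nonzero multiple of $y/g$. The integral of $X^2\psi^2/\alpha(s_j)^2$ over the strip is $O(1/\alpha(s_j))$, so $X\to0$ in measure.

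> **Result 4.** For $0<q<1$, every vortex approaches, along subsequences as $x\to0$, a piercing profile or a state (24).
>
> - If $\mu<\mu_*$, its Higgs field is expelled: $\max_uX\to0$ as $x\to0$.
> - If $\mu>\mu^*$, it pierces the horizon: $\liminf_{x\to0}\max_uX>0$. Here $\mu^*\le120\,n^2/\cos^2\vartheta$.
>
> For Kerr with $\mu<\mu_*$, every vortex has $X\to0$ in measure on the strips $s_0-1<s<s_0$ as $s_0\to-\infty$.

## IV. Conclusions

We have shown that vortex hair exists on every extremal Kerr-Sen black hole of nonzero area, and that its behaviour at the horizon is controlled by $\mu=2(1-q^2)(Mm_X)^2$.

As $Q\to Q_{max}$, the threshold $\mu_*$ stays bounded below by (16), and $\mu^*$ stays bounded above because $\vartheta\to1$. The Higgs mass needed for piercing therefore diverges as $(1-q^2)^{-1/2}$. For any fixed $M$ and boson masses, **the Higgs field of every vortex is expelled once the charge is close enough to its maximum.** The physical reason is that the horizon area tends to zero. This disproves the suggestion of [10] and fits the expulsion found for static extremal dilaton black holes [5,6].

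For $n=\beta=1$, expulsion is certain whenever $(1-q^2)(Mm_X)^2\le0.61$. This range contains the values $Q=0.5\,Q_{max}$, $Mm_X=0.9$, which are shown as piercing in Fig. 10 of [10].

Expulsion here refers to the Higgs field. In the state (24) the gauge field $\psi_v$ is constant only if $v=-n$, so some gauge flux may remain on the horizon, as was observed in [10]. The argument of [8] for a first-order transition takes the expelled state to have constant $\psi$. For Kerr-Sen with $q>0$, the value $v=0$ also solves the horizon equations. For $\beta>\beta_c$ the piercing profiles end continuously on that state, so rotation alone does not force a jump.

The threshold $\mu_*$ is sharp for the horizon equations, which is how the critical mass is defined in [4,7]. We have not determined which horizon state an exterior solution selects when $\mu_*\le\mu\le\mu^*$, and we have no criterion that forces piercing for Kerr. Uniqueness, dynamical stability, convergence to the Nielsen-Olesen profile at infinity and gravitational backreaction are not treated here.

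## References

[1] M. Aryal, L. H. Ford and A. Vilenkin, Phys. Rev. D **34**, 2263 (1986).

[2] A. Achúcarro, R. Gregory and K. Kuijken, Phys. Rev. D **52**, 5729 (1995).

[3] A. Chamblin, J. Ashbourn-Chamblin, R. Emparan and A. Sornborger, Phys. Rev. D **58**, 124014 (1998).

[4] F. Bonjour, R. Emparan and R. Gregory, Phys. Rev. D **59**, 084022 (1999).

[5] R. Moderski and M. Rogatko, Phys. Rev. D **60**, 104040 (1999).

[6] C. Santos and R. Gregory, arXiv:gr-qc/9906107.

[7] R. Gregory, D. Kubizňák and D. Wills, JHEP **06**, 023 (2013).

[8] R. Gregory, P. C. Gustainis, D. Kubizňák, R. B. Mann and D. Wills, JHEP **11**, 010 (2014).

[9] D. Kubizňák, arXiv:1512.08807.

[10] Ł. Nakonieczny and M. Rogatko, Phys. Rev. D **88**, 084039 (2013), arXiv:1310.5929.

[11] A. Sen, Phys. Rev. Lett. **69**, 1006 (1992).

[12] G. T. Horowitz, M. Kolanowski and J. E. Santos, arXiv:2210.02473.

[13] R. M. Wald, Phys. Rev. D **10**, 1680 (1974).

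[14] K. Prabhu and R. M. Wald, arXiv:1708.03248.

[15] N. Gudapati, arXiv:1710.11294.

[16] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).

[17] D. H. Sattinger, Indiana Univ. Math. J. **21**, 979 (1972).

[18] B. Devyver, M. Fraas and Y. Pinchover, J. Funct. Anal. **266**, 4422 (2014).

[19] Q. Han and F. Lin, *Elliptic Partial Differential Equations*, 2nd ed. (American Mathematical Society, 2011).

[20] P. Breitenlohner and D. Z. Freedman, Ann. Phys. **144**, 249 (1982).
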